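\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Cv}{\mathsf C}
\newcommand{\Sm}{\mathsf S}
\newcommand{\cC}{\mathcal C}
\newcommand{\mt}{\mathfrak t}
\newcommand{\mc}{\mathfrak c}
\newcommand{\inp}{\operatorname{in}}
\newcommand{\out}{\operatorname{out}}
\DeclareMathOperator*{\avg}{avg}

\begin{document}
\title{Optimal constants in simultaneous convex and smooth renorming}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fang, Hu, Bao, and Liu proved that convexity of power type $p$ and smoothness of power type $q$ can be realized by one equivalent norm if each can be realized separately. We determine the constants that such a norm can be required to have. Suppose that the initial norms have convexity constant $C$, smoothness constant $S$, and mutual distance $D$. For $(p,q)\ne(2,2)$, and up to factors depending only on $p$ and $q$, a pair $(C',S')$ can be guaranteed if and only if $C'\ge C$, $S'\ge S$, and $C'S'\ge CSD$. In particular, the two moduli cannot be preserved up to constants independent of the space. For $p=q=2$ the same description holds for norms invariant under a bounded group of automorphisms of Hilbert space. This gives the sharp quantitative answer to Problem 3.6 of Cabello S\'anchez, Ferenczi, and Randrianantoanina.
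\end{abstract}

\section{Introduction and main result}

Problem~198 of Guirao, Montesinos, and Zizler \cite[p.~90]{GMZ}, posed also by Pisier \cite[p.~461]{PisierBook}, asks whether convexity of power type $p$ and smoothness of power type $q$ can be combined in one equivalent norm. Fang, Hu, Bao, and Liu \cite{FHBL} proved that they can. Their norm keeps both exponents, but its constants depend on the distance between the two initial norms. The following quantitative form of the problem remains.

\begin{quote}
\textbf{Question.} Suppose that one equivalent norm on $X$ is $p$-uniformly convex with constant $C$ and another is $q$-uniformly smooth with constant $S$. Which pairs of constants can be guaranteed for a single equivalent norm? Can they be bounded in terms of $C$, $S$, $p$, and $q$ alone?
\end{quote}

Two classical results point towards such a bound. If $p=q=2$, then $X$ is isomorphic to a Hilbert space by Kwapie\'n's theorem \cite{Kwapien}, and both constants can be made equal to one. A $q$-convex and $p$-concave Banach lattice can be renormed so that its two lattice constants equal one \cite[Proposition~1.d.8]{LT}. The Main Theorem shows that there is nevertheless no such bound for any $(p,q)\ne(2,2)$, and it identifies the pairs that can be guaranteed.

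The closest earlier result is that of \cite{FHBL}. If $D$ is the distance between the initial norms, tracking the constants in its proof gives a pair of order $(DC,S)$. The upper estimates below combine the translation argument of that paper with the martingale renormings of Pisier \cite{Pisier} and Wenzel \cite{Wenzel}. A related density theorem for convex bodies, in which the exponents are not prescribed, is due to Cheng, He, Liu, and Yu \cite[Theorem~9.1]{ChengEtAl}.

The new part of this paper is the lower estimate, which holds for every equivalent norm, however far from the initial ones. We connect many finite-dimensional blocks in layers, along graphs of large girth. The convex norm of each layer is controlled by the smooth norm of the preceding layer, so the distance between the two resulting norms does not grow with the number of layers. On the other hand, in any norm, passing through a layer enlarges certain averages by at most a multiple of the product of the type and cotype constants. Two devices in the construction are borrowed. Matching the edges of a tree with their endpoints by choosing a root is familiar from uniformly bounded representations of free groups \cite{PS}. The comparison of distributions in Lemma~\ref{lem:average} is a second-moment form of Wyner's soft covering argument \cite{Wyner}, combined with Lindeberg's replacement method. Finite graphs and their girth also enter the construction of a superreflexive space in \cite{Sphere}, for a different purpose.

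Throughout, $1<q\le2\le p<\infty$, and primes on exponents denote conjugate exponents. The symbols $\lesssim$, $\gtrsim$, and $\asymp$ indicate inequalities up to positive factors depending only on $p$ and $q$. Put
\[
\Delta_hF(x)=\frac{F(x+h)+F(x-h)}2-F(x).
\]
For a norm $N$ on a nonzero Banach space, let $\Cv_p(N)$ and $\Sm_q(N)$ be the least constants such that
\[
\Delta_hN^p(x)\ge \Cv_p(N)^{-p}N(h)^p,\qquad
\Delta_hN^q(x)\le \Sm_q(N)^qN(h)^q
\]
for all $x,h$. Both are at least one, and both equal one for a Hilbert norm. They are related to the moduli of convexity and smoothness $\delta_N$ and $\rho_N$, and to the dual norm $N^*$, by
\begin{gather}
\label{eq:moduli}
\Cv_p(N)^{-p}\asymp\inf_{0<\varepsilon\le2}\frac{\delta_N(\varepsilon)}{\varepsilon^p},\qquad
\Sm_q(N)^q\asymp\sup_{t>0}\frac{\rho_N(t)}{t^q},\\
\label{eq:duality}
\Cv_p(N)=\Sm_{p'}(N^*),\qquad \Sm_q(N)=\Cv_{q'}(N^*);
\end{gather}
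see \cite{BCL} and \cite[Chapter~10]{PisierBook}. The distance between two equivalent norms is
\[
d(A,B)=\min\{\lambda\mu: B\le\lambda A,\ A\le\mu B\}.
\]

\begin{maintheorem}
Let $1<q\le2\le p<\infty$ and $C,S,D\ge1$.
\begin{enumerate}
\item[(i)] Let $A$ and $B$ be equivalent norms on a real or complex Banach space, with $\Cv_p(A)\le C$, $\Sm_q(B)\le S$, and $d(A,B)\le D$. Whenever
\[
C'\ge C,\qquad S'\ge S,\qquad C'S'\ge CSD,
\]
there is an equivalent norm $N$ with $\Cv_p(N)\lesssim C'$ and $\Sm_q(N)\lesssim S'$.
\item[(ii)] If $(p,q)\ne(2,2)$, there is a separable Banach space, over either scalar field, with equivalent norms $A$ and $B$ such that
\begin{equation}
\label{eq:data}
\Cv_p(A)\lesssim C,\qquad \Sm_q(B)\lesssim S,\qquad d(A,B)\le D,
\end{equation}
and such that every equivalent norm $N$ satisfies
\begin{equation}
\label{eq:lower}
\Cv_p(N)\ge C,\qquad \Sm_q(N)\ge S,\qquad \Cv_p(N)\,\Sm_q(N)\gtrsim CSD.
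\end{equation}
\end{enumerate}
\end{maintheorem}

Take $C=S=1$ and $D$ large in (ii). By \eqref{eq:moduli}, for every $\kappa\ge1$ there is a space with equivalent norms $A$ and $B$, of the prescribed power types, on which no equivalent norm satisfies both
\[
\delta_N(\varepsilon)\ge\kappa^{-1}\delta_A(\varepsilon/\kappa)\quad(0<\varepsilon\le2),
\qquad
\rho_N(t)\le\kappa\rho_B(\kappa t)\quad(t>0).
\]
The excluded case $p=q=2$ is treated, for invariant norms, in Theorem~\ref{thm:invariant}. We make no attempt to optimize the factors depending on $p$ and $q$.

\section{Proof and group invariance}

We begin with standard estimates for powers of norms and for direct sums; compare \cite{Figiel} and \cite[Lemma~2]{FHBL}. The implicit constants in the first lemma may also depend on $u$. It will only be used with $u$ determined by $p$ and $q$.

\begin{lemma}
\label{lem:standard}
Let $1<u<\infty$.
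\begin{enumerate}
\item[(a)] Let $u\ge q$ and $\kappa\ge1$. After $\kappa$ is multiplied by a constant, each of the following implies the others: $\Sm_q(N)^q\le\kappa$; $\rho_N(t)\le\kappa t^q$ for all $t>0$; and
\begin{equation}
\label{eq:power}
\Delta_hN^u(x)\le\kappa\bigl(N(x)+N(h)\bigr)^{u-q}N(h)^q\quad\text{for all }x,h.
\end{equation}
\item[(b)] Let $Y$ be the $\ell_u$-sum of spaces $Y_j$. Then $\Sm_q(Y)\lesssim\sup_j\Sm_q(Y_j)$ if $u\ge q$, and $\Cv_p(Y)\lesssim\sup_j\Cv_p(Y_j)$ if $u\le p$. Neither constant increases on passing to a subspace or a quotient.
\end{enumerate}
\end{lemma}

\begin{proof}
The first statement in (a) is \eqref{eq:power} with $u=q$. Inequality \eqref{eq:power} and the power mean inequality give $\rho_N(t)\le2^{u-q}\kappa t^q$ for $t\le1$, while always $\rho_N(t)\le t$. Conversely, \eqref{eq:power} holds up to a constant by the triangle inequality if $N(h)\ge N(x)$. If $N(h)\le N(x)=1$, apply $(1+\xi)^u\le1+u\xi+c_u\xi^2$, valid for $|\xi|\le1$, to $\xi=N(x\pm h)-1$. This gives $\Delta_hN^u(x)\le u\rho_N(N(h))+c_uN(h)^2$, as required.

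For smoothness in (b), sum \eqref{eq:power} over $j$ and use H\"older's inequality. Convexity follows by \eqref{eq:duality}. The assertion about subspaces is clear, and \eqref{eq:duality} gives the one about quotients.
\end{proof}

For a finite dyadic martingale $M$, denote by $M_0$ its constant initial value, by $M_\infty$ its final value, and by $d_k$ its increments. For a norm $U$, let $\mc(U)$ and $\mt(U)$ be the least constants such that, for all $M$,
\[
\sum_k\E U(d_k)^p\le\mc(U)^p\,\E U(M_\infty)^p,\qquad
\E U(M_\infty-M_0)^q\le\mt(U)^q\sum_k\E U(d_k)^q.
\]
Iterating the definitions of $\Cv_p$ and $\Sm_q$ gives
\begin{equation}
\label{eq:martingale}
\mc(U)\le d(U,A)\,\Cv_p(A),\qquad \mt(U)\le d(U,B)\,\Sm_q(B)
\end{equation}
for all equivalent norms $A,B,U$. The next lemma consists of Pisier's construction followed by that of \cite{FHBL}, with the constants recorded.

\begin{lemma}
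\label{lem:approx}
Let $U$ be a norm with $\mc(U),\mt(U)<\infty$, and let $0<\theta\le1/2$. There is a norm $N$, invariant under all linear isometries of $U$ onto itself, such that
\[
(1-\theta)U\le N\le U,\qquad
\Cv_p(N)\lesssim\theta^{-1/p}\mc(U),\qquad
\Sm_q(N)\lesssim\theta^{-1/q'}\mt(U).
\]
\end{lemma}

\begin{proof}
Write $\mc=\mc(U)$ and $\mt=\mt(U)$, and define
\[
H(x)=\sup_{M_0=x}\Bigl\{\E U(M_\infty)^q-\theta^{1-q}\mt^q\sum_k\E U(d_k)^q\Bigr\}.
\]
The constant martingale and the inequality $(\xi+\zeta)^q\le(1-\theta)^{1-q}\xi^q+\theta^{1-q}\zeta^q$ show that $U^q\le H\le(1-\theta)^{1-q}U^q$. Every competitor is a translate of a martingale starting at zero, so $H$ is a supremum of convex functions. It is absolutely $q$-homogeneous, so $W=H^{1/q}$ is a norm. Joining martingales starting at $x+h$ and $x-h$ by an initial step gives $\Delta_hH(x)\le\theta^{1-q}\mt^qU(h)^q$. Hence $\Sm_q(W)\le\theta^{-1/q'}\mt$.

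Next define
\[
F(x)=\inf_{M_0=x}\Bigl\{\E W(M_\infty)^p-\theta\mc^{-p}\sum_k\E U(d_k)^p\Bigr\}.
\]
The expression in braces is at least $(1-\theta)\E W(M_\infty)^p$, so $(1-\theta)W^p\le F\le W^p$. Joining two martingales now gives $\Delta_hF(x)\ge\theta\mc^{-p}U(h)^p$. Thus $F$ is midpoint convex and locally bounded, hence convex, and $N_0=F^{1/p}$ is a norm. Since $N_0\le2U$, we have $\Cv_p(N_0)\le2\theta^{-1/p}\mc$.

Choose $M$ within $\varepsilon$ of the infimum defining $F(x)$. Then $\E W(M_\infty)^p\le2(F(x)+\varepsilon)$, and the translates $M\pm h$ show that $\Delta_hF(x)\le\varepsilon+\E\Delta_hW^p(M_\infty)$. Apply \eqref{eq:power} to $W$ with $u=p$, use H\"older's inequality, and let $\varepsilon\to0$. The result is
\[
\Delta_hF(x)\lesssim\Sm_q(W)^q\bigl(N_0(x)+N_0(h)\bigr)^{p-q}N_0(h)^q,
\]
so $\Sm_q(N_0)\lesssim\Sm_q(W)$. Take $N=(1-\theta)^{1/q'}N_0$ and note that $1/p+1/q'\le1$. Both definitions are invariant under isometries of $U$.
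\end{proof}

We now describe the blocks used in the lower estimate. They are real spaces. Put
\[
\beta=\frac1{2q'},\qquad \frac1r=\frac1q+\beta,
\]
so that $1<r<q$, and write $[n]=\{1,\dots,n\}$. A \emph{gate} of size $n$ consists of a finite set $J$ and a finite family $(f_t)_{t\in\cC}$ in $Z=\R^{[n]\times J}$ such that each row of each $f_t$ is a signed coordinate vector of $\R^J$. We write $z_i$ for the $i$th row of $z\in Z$, and $e_i\otimes y$ for the matrix whose $i$th row is $y$ and whose other rows vanish. Set
\[
\|z\|_{u,p}=\Bigl(\sum_i\|z_i\|_p^u\Bigr)^{1/u},\qquad
a(z)=n^{-\beta}\|z\|_{r,p},\qquad
\varphi_t(z)=n^{-1/q'}\langle f_t,z\rangle.
\]
By H\"older's inequality,
\begin{equation}
\label{eq:a}
|\varphi_t(z)|\le n^{-2\beta}\|z\|_{1,p}\le a(z)\le\|z\|_{q,p}.
\end{equation}
Also $\Cv_p(a)\lesssim1$ by Lemma~\ref{lem:standard}. We use two kinds of gate.

In the \emph{sign gate}, $J$ is a singleton, $\cC=\{-1,1\}^n$, and $f_t=t$.

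The \emph{polynomial gate} is defined when $n^{\beta/2}\ge13$. Choose a power of two $m\ge3^nn^8$, and let $|J|=m$. Let $\mathbb F$ be the field with $2m$ elements, and fix distinct points $\xi_1,\dots,\xi_n\in\mathbb F$. Choose a bijection $\chi$ from $\mathbb F$ onto the signed coordinate vectors of $\R^J$ such that $\chi(\zeta+1)=-\chi(\zeta)$. Let $\cC$ consist of the polynomials over $\mathbb F$ of degree at most two, and put
\[
f_t=\sum_{i=1}^n e_i\otimes\chi(t(\xi_i)).
\]
Then $f_{t+1}=-f_t$, and $t\mapsto(t(\xi_i),t(\xi_j),t(\xi_k))$ is a bijection onto $\mathbb F^3$ for any three distinct indices.

\begin{lemma}
\label{lem:b}
For a polynomial gate there is a norm $b$ on $Z$ such that
\[
\Sm_q(b)\lesssim1,\qquad b\le3a,\qquad |\varphi_t|\le2b\quad(t\in\cC).
\]
\end{lemma}

\begin{proof}
Fix $z\in Z$. Put $w_i(t)=|\langle\chi(t(\xi_i)),z_i\rangle|$, $w=\sum_iw_i$, and $\sigma=\sum_{i<j<k}w_iw_jw_k$. Expanding the cube gives $w^3\le6\sigma+3w^2\|z\|_\infty$. Hence $w^3\le12\sigma$ wherever $w\ge6\|z\|_\infty$. For distinct indices,
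\[
\|w_iw_jw_k\|_{\ell_p(\cC)}=8^{1/p}\|z_i\|_p\|z_j\|_p\|z_k\|_p,
\]
so $\|\sigma\|_{\ell_p(\cC)}\le8^{1/p}\|z\|_{1,p}^3/6$. Therefore
\[
\bigl\|(|\langle f_t,z\rangle|-6\|z\|_\infty)_+\bigr\|_{\ell_{3p}(\cC)}\le2\|z\|_{1,p}.
\]
Let $P(z)=n^{-\beta}\|z\|_p$, so that $P\le a$. Multiplying by $n^{-2\beta}$ and using \eqref{eq:a}, we obtain
\begin{equation}
\label{eq:count}
\bigl\|(|\varphi_t(z)|-6n^{-\beta}P(z))_+\bigr\|_{\ell_{3p}(\cC)}\le2\min\{a(z),nP(z)\}.
\end{equation}

Put $\tau=n^{-\beta/2}\ge13n^{-\beta}$ and $s=18p/\beta$. By \eqref{eq:count}, if $P(z)\le2$, then
\begin{equation}
\label{eq:active}
\#\{t:|\varphi_t(z)|>\tau\}\le(4n^{1+\beta})^{3p}\le n^{9p}=\tau^{-s}.
\end{equation}
Define the even convex function
\[
\Psi(z)=P(z)^s+\sum_{t\in\cC}(|\varphi_t(z)|-\tau)_+^s,
\]
and let $b$ be the gauge of $\{\Psi\le1\}$. Then $P\le b$ and $|\varphi_t|\le(1+\tau)b\le2b$. If $a(z)\le1/3$, then \eqref{eq:count} and $s\ge3p$ give $\Psi(z)\le(1/3)^s+(2/3)^s\le1$. Thus $b\le3a$.

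Suppose that $b(z)=1$ and $b(h)\le1$. Let $\mathcal A$ be the set of $t$ for which $|\varphi_t(z+h)|>\tau$ or $|\varphi_t(z-h)|>\tau$. By \eqref{eq:active}, $|\mathcal A|\le2\tau^{-s}$. Consequently, for every $y\in Z$,
\[
\|(\varphi_t(y))_t\|_{\ell_s(\mathcal A)}\le(1+\tau|\mathcal A|^{1/s})\,b(y)\le3b(y).
\]
The terms with $t\notin\mathcal A$ contribute nothing to $\Delta_h\Psi(z)$. The second derivative of $(|\xi|-\tau)_+^s$ is at most $s^2|\xi|^{s-2}$, so by H\"older's inequality the other terms contribute at most
\[
\frac{s^2}2\sum_{t\in\mathcal A}\bigl(|\varphi_t(z)|+|\varphi_t(h)|\bigr)^{s-2}|\varphi_t(h)|^2\lesssim b(h)^2.
\]
Lemma~\ref{lem:standard}, with smoothness exponent $2$, gives the same bound for $\Delta_hP^s(z)$. Hence $\Delta_h\Psi(z)\le c\,b(h)^2$ with $c\lesssim1$.

Let $z^*$ be a norming functional of $z$ for $b$. If $z^*(h)=0$, then $1\le b(z\pm h)\le\Psi(z\pm h)$, by convexity and $\Psi(0)=0$. Since $\Psi(z)=1$, it follows that $b(z\pm h)\le1+2c\,b(h)^2$. For arbitrary $h$ with $b(h)\le1/4$, put $\lambda=z^*(h)$ and apply this estimate to
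\[
z\pm h=(1\pm\lambda)\Bigl(z\pm\frac{h-\lambda z}{1\pm\lambda}\Bigr).
\]
We get $b(z\pm h)\le1\pm\lambda+c'b(h)^2$ with $c'\lesssim1$. Thus $\rho_b(\xi)\lesssim\min\{\xi,\xi^2\}\le\xi^q$, and Lemma~\ref{lem:standard} completes the proof.
\end{proof}

Let $(\varepsilon_k)$ be independent random signs. The Rademacher type and cotype constants $T(N),Q(N)\ge1$ are the least constants in
\[
\E N\Bigl(\sum_k\varepsilon_kx_k\Bigr)^q\le T(N)^q\sum_kN(x_k)^q,\qquad
\Bigl(\sum_kN(x_k)^p\Bigr)^{q/p}\le Q(N)^q\,\E N\Bigl(\sum_k\varepsilon_kx_k\Bigr)^q.
\]
By Kahane's inequality, all moments of a Rademacher sum are comparable, with constants depending only on the exponents. Thus \eqref{eq:martingale} gives
\begin{equation}
\label{eq:rad}
T(N)\le\Sm_q(N),\qquad Q(N)\lesssim\Cv_p(N).
\end{equation}
We write $\avg$ for the arithmetic mean over a finite set.

\begin{lemma}
\label{lem:average}
Let $(\pi_g)$ be a finite family of linear maps from $Z$ into a space with norm $N$, and put $\nu(z)=(\avg_gN(\pi_gz)^q)^{1/q}$. Suppose that
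\begin{equation}
\label{eq:rows}
\avg_{i\in[n]}\nu(e_i\otimes y)^q\le\mu^q\|y\|_p^q\qquad(y\in\R^J).
\end{equation}
Then $(\avg_t\nu(n^{-1/q}f_t)^q)^{1/q}$ is at most $T(N)\mu$ for a sign gate, and is $\lesssim T(N)Q(N)\mu$ for a polynomial gate.
\end{lemma}

\begin{proof}
Write $T=T(N)$ and $Q=Q(N)$, and assume that $\mu=1$. The seminorm $\nu$ satisfies the type inequality with constant $T$, which proves the assertion for a sign gate.

For a polynomial gate, let $t_1,\dots,t_m$ be independent and uniform in $\cC$. Let $\Gamma_Z$ be an independent standard Gaussian vector in $Z$, and put $Y=\Gamma_Z+\sum_kf_{t_k}$. Apply the power mean and cotype inequalities for each $g$, conditionally on the $t_k$, and then average. Since each $f_{t_k}$ is symmetric and $\Gamma_Z$ has mean zero,
\begin{equation}
\label{eq:cotype}
\avg_t\nu(f_t)^q\le Q^qm^{-q/p}\,\E\nu\Bigl(\sum_kf_{t_k}\Bigr)^q\le Q^qm^{-q/p}\,\E\nu(Y)^q.
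\end{equation}
Let $f'$ be a random matrix whose rows are independent uniform signed coordinate vectors. Define $Y'$ as we did $Y$, with independent copies of $f'$ in place of the $f_{t_k}$. We show that $Y$ and $Y'$ are close in total variation.

With respect to Gaussian measure, $\Gamma_Z+f_t$ with $t$ uniform has density $y\mapsto\E_t\exp(\langle f_t,y\rangle-n/2)$. The analogous formula holds for $\Gamma_Z+f'$. The squared $L_2$-distance between these densities is
\[
\E e^{\langle f_t,f_{\tilde t}\rangle}-2\E e^{\langle f_t,f'\rangle}+\E e^{\langle f',f''\rangle},
\]
where $\tilde t$ and $f''$ are independent copies of $t$ and $f'$. Each inner product is a sum $\sum_{i\le n}X_i$, where $X_i$ takes each of the values $\pm1$ with probability $1/(2m)$ and vanishes otherwise. In the last two terms the $X_i$ are independent. In the first, any three of them are independent. Expand $\prod_i(1+(e^{X_i}-1))$. Products over at most three indices have the same expectation in all cases. A product over $k\ge4$ indices has expectation of modulus at most $2^km^{-3}$. The displayed expression is therefore at most $2\cdot3^nm^{-3}$. Replacing the $m$ summands one at a time, we find that the total variation distance between $Y$ and $Y'$ is at most
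\[
\tfrac12m(2\cdot3^nm^{-3})^{1/2}\le n^{-4}.
\]
Couple them so that $\mathbb P(Y\ne Y')\le n^{-4}$.

Every entry of $Y$ or $Y'$ is symmetric and has exponential moment
\[
e^{1/2}\bigl(1+(\cosh1-1)/m\bigr)^m\lesssim1.
\]
Hence $\E\|Y_i\|_p^{2p}\lesssim m^2$, and likewise for $Y'_i$. The rows of $Y'$ are independent, symmetric, and identically distributed. The type inequality and \eqref{eq:rows} give
\[
\E\nu(Y')^q\le T^q\sum_i\E\nu(e_i\otimes Y'_1)^q\lesssim T^qnm^{q/p}.
\]
Also $\nu(Y)\le n^{1/q}\sum_i\|Y_i\|_p$ by \eqref{eq:rows}, so the Cauchy--Schwarz inequality gives
\[
\E\bigl[\nu(Y)^q1_{\{Y\ne Y'\}}\bigr]\lesssim n^{-2}n^{1+q}m^{q/p}\le nm^{q/p}.
\]
Thus $\E\nu(Y)^q\lesssim T^qnm^{q/p}$. Substitute this in \eqref{eq:cotype}.
\end{proof}

Connecting gates in layers produces the two examples that we need.

\begin{proposition}
\label{prop:examples}
Let $K\ge1$, and suppose that $q<p$.
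\begin{enumerate}
\item[(a)] There is a separable real Banach space with equivalent norms $A$ and $B$ such that $\Cv_p(A)\lesssim1$, $\Sm_q(B)\lesssim1$, $d(A,B)\lesssim K$, and $T(N)Q(N)\gtrsim K$ for every equivalent norm $N$.
\item[(b)] There is a separable real Banach space with a norm $A$ such that $\Cv_p(A)\lesssim1$, $\mt(A)\lesssim K$, and $T(N)\ge K$ for every equivalent norm $N$.
\end{enumerate}
If $p=q=2$, the same holds when $N$ is required to be invariant under the linear automorphisms preserving both $A$ and $B$ in (a), or $A$ in (b).
\end{proposition}

\begin{proof}
We use polynomial gates for (a) and sign gates for (b). The first four steps concern a fixed number $L$ of layers. No implicit constant depends on $K$ or $L$.

\medskip\noindent\textbf{Step 1. Connecting the gates.}
Choose gates with data $n_l,J_l,\cC_l$, for $1\le l\le L$, successively so that
\begin{equation}
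\label{eq:growth}
K^ln_l^{-\beta}\prod_{k<l}|\cC_k|\le2^{-l}.
\end{equation}
Denote the norms associated with the $l$th gate by $a_l$ and, in (a), $b_l$. Put $\Lambda_l=\prod_{k=l}^Ln_k|\cC_k|$ and
\[
\Xi_l=\prod_{k\le l}\cC_k\times\prod_{k>l}[n_k],\qquad
\Theta_l=\prod_{k<l}\cC_k\times\prod_{k>l}[n_k],\qquad
I_l=\prod_{k>l}J_k.
\]
Thus $\Xi_{l-1}=\Theta_l\times[n_l]$, $\Xi_l=\Theta_l\times\cC_l$, and $I_{l-1}=J_l\times I_l$, with $I_L$ a singleton.

Consider the free group on generators $\gamma_{l,\sigma,i}$, where $1\le l\le L$, $\sigma\in\Theta_l$, and $i\in[n_l]$. If $p=q=2$, let $\Gamma$ be this group. If $q<p$, choose $\eta>0$ such that
\begin{equation}
\label{eq:eta}
\Lambda_1^p|\cC_l|\eta^{p-q}\le1\qquad(1\le l\le L).
\end{equation}
In this case let $\Gamma$ be a finite quotient in which no nonempty reduced word of length at most $k_0=\eta^{-q}\max_l|\cC_l|$ is trivial. Such a quotient exists because free groups are residually finite.

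Put $\Omega_l=\Gamma\times\Xi_l$ for $0\le l\le L$. A \emph{site} of layer $l\ge1$ is a pair $g=(\gamma,\sigma)\in\Gamma\times\Theta_l$. Its inputs and outputs are
\[
\inp(g,i)=(\gamma\gamma_{l,\sigma,i},\sigma,i)\in\Omega_{l-1}\quad(i\in[n_l]),\qquad
\out(g,t)=(\gamma,\sigma,t)\in\Omega_l\quad(t\in\cC_l).
\]
For $1\le l<L$, each $\omega\in\Omega_l$ is an output of exactly one site of layer $l$ and an input of exactly one site of layer $l+1$. Regard $\omega$ as an edge joining these two sites. Crossing it multiplies the group coordinate by a generator or its inverse, and this generator is indexed by the $\Xi_l$-coordinate of $\omega$. Distinct edges at a site have distinct $\Xi_l$-coordinates. A cycle therefore yields a reduced word of the same length that is trivial in $\Gamma$. Consequently, the graph with edge set $\Omega_l$ is a forest if $p=q=2$, and any set of at most $k_0$ of its edges is a forest if $q<p$.

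Let $V_l=\ell_p(\Omega_l;\ell_p(I_l))$, with norm $\|\cdot\|_p$, and write $\|x\|_{u,p}=(\sum_\omega\|x(\omega)\|_p^u)^{1/u}$. For $x\in V_{l-1}$, a site $g$ of layer $l$, and $\iota\in I_l$, let $x[g,\iota]$ be the matrix with entries $x(\inp(g,i))(j,\iota)$, where $i\in[n_l]$ and $j\in J_l$. Define $\Phi_l\colon V_{l-1}\to V_l$ by
\[
(\Phi_lx)(\out(g,t))(\iota)=\varphi_t(x[g,\iota]).
\]
The triangle inequality gives
\begin{equation}
\label{eq:Phi}
\|\Phi_lx\|_p\le n_l|\cC_l|\,\|x\|_p,\qquad \|\Phi_lx\|_{1,p}\le|\cC_l|\,\|x\|_{1,p}.
\end{equation}
For a norm $c$ on the matrices of the $l$th gate, define two norms on $V_{l-1}$:
\[
|x|_c=\Bigl(\sum_g\Bigl(\sum_{\iota\in I_l}c(x[g,\iota])^p\Bigr)^{q/p}\Bigr)^{1/q},\qquad
\widehat c(x)=\inf_{x=x'+x''}\bigl(|x'|_c^2+\Lambda_l^2\|x''\|_p^2\bigr)^{1/2}.
\]
Put $A_l=\widehat{a_l}$ and, in (a), $B_l=\widehat{b_l}$. The infimum is a quotient norm, so Lemmas~\ref{lem:standard} and~\ref{lem:b} give
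\begin{equation}
\label{eq:layer}
\Cv_p(A_l)\lesssim1,\qquad \Sm_q(B_l)\lesssim1,\qquad B_l\le3A_l.
\end{equation}
Since $r\le p$, Minkowski's inequality yields
\begin{equation}
\label{eq:Al}
A_l(x)\le n_l^{-\beta}\Bigl(\sum_g\Bigl(\sum_i\|x(\inp(g,i))\|_p^r\Bigr)^{q/r}\Bigr)^{1/q}
\le\min\bigl\{\|x\|_{q,p},\,n_l^{-\beta}\|x\|_{1,p}\bigr\}.
\end{equation}
If $x$ is nonzero on at most one input of each site, the middle expression equals $n_l^{-\beta}\|x\|_{q,p}$.

\medskip\noindent\textbf{Step 2. Comparing consecutive layers.}
Let $1\le l<L$, and let $c$ be $a_l$ or $b_l$. We claim that, for every finite sequence $(x_k)$ in $V_{l-1}$,
\begin{equation}
\label{eq:key}
\Bigl(\E A_{l+1}\Bigl(\sum_k\varepsilon_k\Phi_lx_k\Bigr)^2\Bigr)^{1/2}\lesssim\Bigl(\sum_k\widehat c(x_k)^q\Bigr)^{1/q}.
\end{equation}
The norms $\|\cdot\|_p$ and $\|\cdot\|_{q,p}$ have type $q$ with constants $\lesssim1$. Moreover, $A_{l+1}(\Phi_lx)\le\Lambda_l\|x\|_p$ by \eqref{eq:Phi}. This deals with the parts $x_k''$ in the definition of $\widehat c$. It remains to bound the left-hand side of \eqref{eq:key} when $\sum_k|x_k|_c^q\le1$.

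Put $y_k=\Phi_lx_k$ and $y=\sum_k\varepsilon_ky_k$. For each site $g$ of layer $l$, define $m_g\ge0$ by
\[
m_g^q=\sum_k\Bigl(\sum_\iota c(x_k[g,\iota])^p\Bigr)^{q/p}.
\]
Then $\sum_gm_g^q\le1$. Since $|\varphi_t|\le2c$, every output $\omega$ of $g$ satisfies
\begin{equation}
\label{eq:output}
\sum_k\|y_k(\omega)\|_p^q\le2^qm_g^q.
\end{equation}
If $p=q=2$, let $E_0=\emptyset$. If $q<p$, let $E_0\subset\Omega_l$ consist of the outputs of the sites with $m_g\le\eta$. In the latter case, type $q$ of $\ell_p$, Kahane's inequality, \eqref{eq:output}, and \eqref{eq:eta} give
\[
\E A_{l+1}(y1_{E_0})^p\le\Lambda_{l+1}^p\sum_{\omega\in E_0}\E\|y(\omega)\|_p^p
\lesssim\Lambda_{l+1}^p|\cC_l|\sum_{m_g\le\eta}m_g^p\le1.
\]
In that case there are also at most $k_0$ edges outside $E_0$. So in both cases $\Omega_l\setminus E_0$ is a forest.

Choose a root in each component, and assign each edge to its endpoint farther from the root. No site receives more than one edge. Let $E_1$ and $E_2$ be the sets of edges assigned to sites of layers $l$ and $l+1$, respectively. These sets do not depend on the random signs. The set $E_1$ contains at most one output of each site of layer $l$. By \eqref{eq:Al}, type $q$ of $\|\cdot\|_{q,p}$, and \eqref{eq:output},
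\[
\bigl(\E A_{l+1}(y1_{E_1})^2\bigr)^{1/2}\lesssim\Bigl(\sum_{\omega\in E_1}\sum_k\|y_k(\omega)\|_p^q\Bigr)^{1/q}\le2.
\]
The set $E_2$ contains at most one input of each site of layer $l+1$. By the observation following \eqref{eq:Al}, and by \eqref{eq:growth},
\[
\bigl(\E A_{l+1}(y1_{E_2})^2\bigr)^{1/2}\lesssim n_{l+1}^{-\beta}\Bigl(\sum_{\omega\in\Omega_l}\sum_k\|y_k(\omega)\|_p^q\Bigr)^{1/q}\le2n_{l+1}^{-\beta}|\cC_l|^{1/q}\le2.
\]
Adding the three estimates proves \eqref{eq:key}.

\medskip\noindent\textbf{Step 3. Constructing the norms.}
For $x\in V_0$, put $x^0=x$ and $x^l=\Phi_lx^{l-1}$. Define
\[
A(x)^2=\|x\|_{q,p}^2+\sum_{l=1}^LK^{2l}A_l(x^{l-1})^2.
\]
In (a), define $B$ by the same formula with $B_l$ in place of $A_l$. These norms are equivalent to $\|\cdot\|_p$ on $V_0$ and invariant under left translation by $\Gamma$. By \eqref{eq:layer} and Lemma~\ref{lem:standard}, $\Cv_p(A)\lesssim1$ and $\Sm_q(B)\lesssim1$.

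In (a), inequality \eqref{eq:key} for one vector and $c=b_l$ says that $A_{l+1}(x^l)\lesssim B_l(x^{l-1})$. Since also $A_1(x)\le\|x\|_{q,p}$, we obtain
\begin{equation}
\label{eq:distance}
\tfrac13B\le A\lesssim KB.
\end{equation}

In (b), use \eqref{eq:key} with $c=a_l$, and use type $q$ of $\|\cdot\|_{q,p}$ for the first two terms of $A^2$. Summing over $l$ and applying the triangle inequality in $\ell_{2/q}$ gives
\begin{equation}
\label{eq:typeA}
\E A\Bigl(\sum_k\varepsilon_kx_k\Bigr)^2\lesssim K^2\Bigl(\sum_kA(x_k)^q\Bigr)^{2/q}.
\end{equation}

\medskip\noindent\textbf{Step 4. Finding short and long vectors.}
Write $1_\omega\otimes v$ for the function equal to $v$ at $\omega$ and to zero elsewhere. By \eqref{eq:Al}, \eqref{eq:Phi}, and \eqref{eq:growth},
\begin{equation}
\label{eq:short}
A(1_\omega\otimes v)\le\Bigl(1+\sum_l4^{-l}\Bigr)^{1/2}\|v\|_p\le2\|v\|_p\qquad(\omega\in\Omega_0,\ v\in\R^{I_0}).
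\end{equation}
Define $R_l\colon V_l\to V_{l-1}$ by
\[
R_l(1_{\out(g,t)}\otimes v)=n_l^{-1/q}\sum_{i=1}^{n_l}1_{\inp(g,i)}\otimes\bigl((f_t)_i\otimes v\bigr)\qquad(v\in\R^{I_l}).
\]
The transpose of $\Phi_l$ is $n_l^{1/q-1/q'}R_l$. Fix $\omega\in\Omega_L$, and put $x=R_1\cdots R_L1_\omega$ and $n=n_1\cdots n_L$. The vector $x$ has one nonzero coordinate for each $(i_1,\dots,i_L)\in\Xi_0$, of modulus $n^{-1/q}$. Hence
\[
x^L(\omega)=n^{1/q-1/q'}\langle x,x\rangle=n^{1/q-1/q'}n^{1-2/q}=1.
\]
By \eqref{eq:a} and \eqref{eq:Phi}, $\|\Phi_Ly\|_\infty$ is bounded both by $|y|_{a_L}$ and by $\Lambda_L\|y\|_p$. It is therefore at most $2A_L(y)$, and we conclude that
\begin{equation}
\label{eq:long}
A(R_1\cdots R_L1_\omega)\ge K^L/2\qquad(\omega\in\Omega_L).
\end{equation}

\medskip\noindent\textbf{Step 5. Estimating an arbitrary norm.}
Let $X$ be the $\ell_2$-sum, over $L\ge1$, of the spaces $(V_0,A)$. Denote its norm again by $A$, and in (a) let $B$ be the corresponding $\ell_2$-sum. The bounds on $\Cv_p(A)$ and $\Sm_q(B)$, and inequalities \eqref{eq:distance} and \eqref{eq:typeA}, pass to $X$.

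In (b), the space $X$ is obtained from $\R$ by a bounded number of operations of taking subspaces, quotients, and $\ell_u$-sums with $u\in\{r,q,2,p\}$. These operations preserve uniform bounds on UMD constants \cite[Section~4.2]{HNVW}. Thus
\[
\E A\Bigl(\sum_kd_k\Bigr)^q\lesssim\E A\Bigl(\sum_k\varepsilon_kd_k\Bigr)^q
\]
for martingale increments $d_k$ and signs independent of them. Together with \eqref{eq:typeA}, this gives $\mt(A)\lesssim K$.

Now let $N$ be a norm on $X$ with $\lambda^{-1}A\le N\le\lambda A$, and restrict it to the $L$th summand. If $p=q=2$, this restriction is $\Gamma$-invariant by hypothesis. In that case the quantities averaged below do not depend on the group coordinate, and we average only over the other coordinates. Let $\mu_l$ be the least constant such that
\[
\avg_{\omega\in\Omega_l}N\bigl(R_1\cdots R_l(1_\omega\otimes v)\bigr)^q\le\mu_l^q\|v\|_p^q\qquad(v\in\R^{I_l}).
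\]
By \eqref{eq:short} and \eqref{eq:long}, $\mu_0\le2\lambda$ and $\mu_L\ge K^L/(2\lambda)$.

Fix $l\ge1$ and $v\in\R^{I_l}$ with $\|v\|_p=1$. For each site $g$ of layer $l$, put
\[
\pi_gz=R_1\cdots R_{l-1}\sum_i1_{\inp(g,i)}\otimes(z_i\otimes v).
\]
The inputs of these sites partition $\Omega_{l-1}$, so \eqref{eq:rows} holds with $\mu=\mu_{l-1}$. Their outputs partition $\Omega_l$, and
\[
\pi_g(n_l^{-1/q}f_t)=R_1\cdots R_l(1_{\out(g,t)}\otimes v).
\]
Lemma~\ref{lem:average} gives $\mu_l\le\kappa\mu_{l-1}$, where $\kappa\asymp T(N)Q(N)$ in (a) and $\kappa=T(N)$ in (b). The number $\kappa$ does not depend on $l$ or $L$. Hence $K^L\le4\lambda^2\kappa^L$ for every $L$, and so $\kappa\ge K$.
\end{proof}

\begin{proof}[Proof of Main Theorem]
\textbf{Step 1. Attaining the constants.}
Scale the norms in (i) so that $A\le B\le DA$. Put $\mu=\min\{S'/S,D\}$ and $U=\max\{A,B/\mu\}$. Then
\[
d(U,A)\le D/\mu\le C'/C,\qquad d(U,B)\le\mu\le S'/S.
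\]
By \eqref{eq:martingale}, $\mc(U)\le C'$ and $\mt(U)\le S'$. Lemma~\ref{lem:approx} with $\theta=1/2$ proves (i).

\medskip\noindent\textbf{Step 2. Forcing the product to be large.}
In (ii) we have $q<p$. Take the space $X_1$ of Proposition~\ref{prop:examples}(a) with $K=CSD$, and scale its norms, now called $A^0$ and $B^0$, so that $A^0\le B^0\lesssim KA^0$. For $1\le\mu\le K$, apply Lemma~\ref{lem:approx} with $\theta=1/2$ to $\max\{A^0,B^0/\mu\}$. As in Step~1, the resulting norms $N_\mu$ satisfy
\[
\Cv_p(N_\mu)\lesssim K/\mu,\qquad \Sm_q(N_\mu)\lesssim\mu,\qquad
d(N_\mu,N_{\mu'})\le4\mu/\mu'\quad(\mu'\le\mu).
\]
Put $A^1=N_{S\max\{1,D/4\}}$ and $B^1=N_S$. These norms coincide if $D\le4$, and they satisfy \eqref{eq:data} in all cases. Rescale them so that $A^1\le B^1\le DA^1$. By \eqref{eq:rad}, every equivalent norm $N$ on $X_1$ has $\Cv_p(N)\Sm_q(N)\gtrsim CSD$.

\medskip\noindent\textbf{Step 3. Forcing each constant to be large.}
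Apply Proposition~\ref{prop:examples}(b) with $K=S$, followed by Lemma~\ref{lem:approx}. We obtain a space $X_2$ with a norm satisfying $\Cv_p\lesssim1$ and $\Sm_q\lesssim S$, on which every equivalent norm has $\Sm_q\ge S$. Do the same with $K=C$ and with $(q',p')$ in place of $(p,q)$, and let $X_3$ be the dual of the resulting reflexive space. By \eqref{eq:duality}, its norm satisfies $\Cv_p\lesssim C$ and $\Sm_q\lesssim1$, and every equivalent norm on it has $\Cv_p\ge C$.

Let $X=X_1\oplus_2X_2\oplus_2X_3$. Define $A$ and $B$ by using $A^1$ and $B^1$, respectively, on the first summand. Lemma~\ref{lem:standard} gives \eqref{eq:data}. Restricting an equivalent norm to the three summands gives \eqref{eq:lower}.

For complex scalars, take the complexification of $X$ with the norm $(\int_0^{2\pi}A(x\cos\phi-y\sin\phi)^2\,d\phi)^{1/2}$ at $x+iy$, and similarly for $B$. Lemma~\ref{lem:standard}, applied to Riemann sums, preserves \eqref{eq:data}. Restriction to $X$ preserves \eqref{eq:lower}.
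\end{proof}

\begin{theorem}
\label{thm:invariant}
In part (i) of the Main Theorem, $N$ can be chosen invariant under every linear automorphism preserving both $A$ and $B$. If $p=q=2$ and $C,S,D\ge1$, there are a bounded group $G$ of automorphisms of the separable real Hilbert space and $G$-invariant equivalent norms $A$ and $B$ satisfying \eqref{eq:data}, such that every $G$-invariant equivalent norm satisfies \eqref{eq:lower}.
\end{theorem}

\begin{proof}
An automorphism preserving $A$ and $B$ preserves $\max\{A,B/\mu\}$, so the first assertion follows from Lemma~\ref{lem:approx}.

For the second, repeat Steps~2 and~3 with the last part of Proposition~\ref{prop:examples}. The real space $X$ has type $2$ and cotype $2$, so it is isomorphic to a Hilbert space \cite{Kwapien}. Let $G$ be the group of linear automorphisms preserving both $A$ and $B$. The norms constructed on $X_1$, $X_2$, and the predual of $X_3$ retain all the symmetries specified in Proposition~\ref{prop:examples}. Thus $G$ contains these symmetries of $X_1$ and $X_2$, and the adjoint symmetries of $X_3$, each extended by the identity on the other summands. The three lower estimates therefore apply to every $G$-invariant equivalent norm.
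\end{proof}

\noindent\textbf{Problem 3.6} of \cite[p.~437]{CFR} concerns a bounded group of automorphisms of a Hilbert space that preserves a $2$-uniformly convex equivalent norm and also a $2$-uniformly smooth one. It asks for one invariant equivalent norm with both properties, and such a norm was constructed in \cite{FHBL}. Theorem~\ref{thm:invariant} determines, up to absolute factors, the constants that can be guaranteed for this norm. In particular, they cannot be bounded in terms of the constants of the two given norms alone.

\end{document}
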